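\documentclass[nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\begin{document}

\title{A spectrum-independent bound for sphaleron decoupling in scale invariant models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive lower bounds on the strength of the electroweak phase transition in classically scale invariant models in which the 125 GeV Higgs boson lies along the flat direction.
We use the one-loop effective potential on that direction, with no high-temperature approximation.
At the critical temperature $T_C$ the latent heat equals the scale anomaly, which is fixed by the Higgs boson mass.
If thermal masses are omitted or enter only the thermal functions, the entropy of the top quark and the transverse weak bosons then forces $v(T)/T>2$ at every $T\le T_C$, whatever the number, spins and masses of the new particles.
In this class of potentials the constant cannot be raised to 2.01.
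For any set of new scalars with thermal masses squared up to $1.14\,T^2$, the bound $v(T)/T>2$ also holds with Parwani resummation.
We obtain explicit bounds for larger thermal masses and for Arnold-Espinosa resummation as well.
Since the sphaleron decoupling threshold is at most 1.47, decoupling follows for these whole classes of models, including the scale invariant two Higgs doublet model.
\end{abstract}

\maketitle

\section{Introduction}
The standard model (SM) does not account for the baryon asymmetry of the Universe.
Electroweak baryogenesis~\cite{KRS} can do so with new physics within reach of colliders, provided that sphaleron transitions stop once the electroweak phase transition (EWPT) has taken place.
This requires a first-order EWPT after which the ratio $v(T)/T$ of the Higgs vacuum expectation value to the temperature is sufficiently large.

Models in which the symmetry is broken radiatively along a flat direction~\cite{CW,GW} are natural candidates.
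The EWPT of the scale invariant two Higgs doublet model (SI-2HDM) was studied in Ref.~\cite{FKT}, and again by Fuyuto and Senaha~\cite{FS} after the Higgs boson mass was measured.
Using Parwani resummation, they found numerically that $m_h=125$ GeV always gives $v_N/T_N>1.2$ at the nucleation temperature $T_N$, as sphaleron decoupling requires.
Their benchmark has $v_C/T_C=2.31$ at the critical temperature.
Hashino {\it et al.}~\cite{HKKM} found $v_C/T_C=2.01$, 2.40, 2.91 and 4.11 for $N=1$, 4, 12 and 60 degenerate singlets, and a strong EWPT has come to be regarded as a property of the whole class~\cite{BKS}.
The SI-2HDM has recently been scanned with the full thermal mass matrix~\cite{Benincasa} and with three resummation schemes~\cite{ZLW}, and the predictions depend considerably on the scheme.

These results are numerical and concern particular spectra.
The available analytic formulas rely on the high-temperature expansion~\cite{Ghorbani} or on large supercooling~\cite{Salvio}.
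Neither applies to the benchmark of Ref.~\cite{FS}, where the new scalars have masses of about $3.6\,T_C$ in the broken phase and the supercooling is 15\%.
To our knowledge, no lower bound on $v(T)/T$ that is uniform in the spectrum has been derived.

In this Letter we prove such bounds.
We start from the familiar relation between the latent heat and the trace anomaly, whose leading high-temperature form is a formula of the type used in Ref.~\cite{Ghorbani}.
We keep it unexpanded and show that the SM particles alone make the transition strong.
We then bound the amount by which resummation can weaken this conclusion.
The results hold at all $T\le T_C$, so the nucleation and reheating temperatures need not be computed.

Section~\ref{sec:model} defines the models, and section~\ref{sec:higgs} relates the anomaly to the Higgs boson couplings.
Section~\ref{sec:sph} treats the sphaleron, the critical temperature and the critical bubble.
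The bounds are stated and proved in section~\ref{sec:results}, and section~\ref{sec:concl} discusses their scope.

\section{The models}\label{sec:model}
Consider a classically scale invariant extension of the SM whose tree-level potential has a flat direction at the renormalization scale $\bar\mu$.
As in Refs.~\cite{FS,HKKM,Benincasa}, we study the EWPT along this direction.
Let $\varphi$ be the doublet background on it, normalized so that the $W$ mass is $g_2\varphi/2$.
Every field-dependent mass is then $y_i\varphi$ with $y_i=m_i/v$.
Sums over $i$ run over real degrees of freedom, with $\epsilon_i=+1$ for bosons and $-1$ for fermions.
The one-loop potential is~\cite{GW}
\begin{align}
V_1(\varphi)=\sum_i\epsilon_i\frac{y_i^4\varphi^4}{64\pi^2}\left(\log\frac{y_i^2\varphi^2}{\bar\mu^2}-c_i\right)
=B\varphi^4\left(\log\frac{\varphi^2}{v^2}-\frac12\right),\qquad
B=\sum_i\frac{\epsilon_iy_i^4}{64\pi^2}.
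\end{align}
Here $c_i=3/2$ for scalars and fermions and $c_i=5/6$ for gauge bosons.
Assigning $3/2$ to the longitudinal and $1/2$ to the transverse modes instead changes none of our bounds.

Unless stated otherwise, the flat direction lies in the doublets and its excitation is the observed Higgs boson, so that $m_h^2=8Bv^2$.
We take $(v,m_h,m_t,m_W,m_Z)=(246.22,\,125.1,\,172.5,\,80.37,\,91.19)$ GeV, which gives
\begin{align}
2B=0.064537,\quad y_t^2=0.49083,\quad y_W^2=0.10655,\quad y_Z^2=0.13717.
\label{inputs}
\end{align}
The lighter fermions are neglected.

If all new particles are scalars, let $S_k$ be the sum of $y_i^k$ over them.
The value of $B$ fixes
\begin{align}
S_4=23.149,\qquad\text{so that}\qquad y_i^2\le S_4^{1/2}<4.812,\qquad S_6\le S_4^{3/2}<111.38 .
\label{sumrule}
\end{align}
The SI-2HDM has four such scalars, $H$, $A$ and $H^\pm$, and therefore $S_2\le2S_4^{1/2}<9.623$.
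In the conventions of Refs.~\cite{FS,Benincasa} its quartic couplings obey
\begin{align}
\lambda_1=y_H^2\tan^2\beta,\qquad \lambda_2=y_H^2\cot^2\beta,\qquad
2\lambda_3+\lambda_4=y_A^2+2y_{H^\pm}^2-2y_H^2 .
\label{lambdas}
\end{align}

\section{Higgs boson couplings}\label{sec:higgs}
The quantity that will control the EWPT is the scale anomaly
\begin{align}
\varphi V_1'-4V_1=2B\varphi^4 .
\label{anomaly}
\end{align}
In the setting above the Higgs boson has SM couplings to gauge bosons and fermions at the tree level, and its triple coupling is $\lambda_{hhh}=5m_h^2/v$.
We shall also consider two departures from this setting.

First, the flat direction may have a singlet component.
If its excitation has mass $m_s$ and couples to $WW$ with $\kappa_V$ times the SM strength, the canonical field is $\varphi/\kappa_V$.
Hence $B=m_s^2/(8\kappa_V^2v^2)$.

Second, two-loop corrections add a squared logarithm~\cite{BKS}.
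With $L=\log(\varphi^2/v^2)$ and curvature mass $m_h^2=8Bv^2$, the potential becomes
\begin{align}
V_2=\varphi^4\left[(B-C)\left(L-\tfrac12\right)+CL^2\right],\qquad
\lambda_{hhh}=\frac{5m_h^2}{v}+32Cv .
\end{align}
Differentiation gives
\begin{align}
V_2'=4\varphi^3L(B+CL),\qquad \varphi V_2'-4V_2=(2B-2C+4CL)\varphi^4 .
\label{twoloop}
\end{align}
An enhanced triple coupling, $C>0$, thus lowers the anomaly for $\varphi\le v$.

\section{Sphaleron decoupling condition and critical bubbles}\label{sec:sph}

\subsection{The sphaleron}
Write the sphaleron energy as $E_{\rm sph}=4\pi v(T){\cal E}(T)/g_2$.
We use the decoupling condition in the form evaluated in Ref.~\cite{FS}, where logarithmic corrections are dropped:
\begin{align}
\frac{v(T)}{T}>\zeta_{\rm sph}(T)=\frac{42.97\,g_2}{4\pi{\cal E}(T)} .
\label{decoupling}
\end{align}
In the spherical $SU(2)$ ansatz~\cite{KM}, ${\cal E}(T)$ is the minimum of
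\begin{align}
\int_0^\infty d\xi\left[4f'^2+\frac{8f^2(1-f)^2}{\xi^2}+\frac{\xi^2}{2}h'^2+h^2(1-f)^2
+\xi^2\,\frac{V_{\rm eff}(hv(T),T)-V_{\rm eff}(v(T),T)}{g_2^2v(T)^4}\right]
\end{align}
over profiles $f$ and $h$ that run from 0 to 1.
If $v(T)$ is a global minimum of $V_{\rm eff}$, the last term is non-negative.
Without it, the functional is that of the SM at zero quartic coupling, whose minimum is known numerically to be $1.52$~\cite{KM}.
(The potential term is also dropped, as an approximation, in Ref.~\cite{LRTW}.)
With $g_2=2y_W$ we obtain
\begin{align}
\zeta_{\rm sph}(T)\le1.47,\qquad \frac{E_{\rm sph}}{T}\ge29.2\,\frac{v(T)}{T}.
\label{zeta}
\end{align}
It therefore suffices to show that $v(T)/T>1.5$.

\subsection{The thermal potential}
Define
\begin{align}
x=\frac{\varphi}{T},\qquad u_i=y_i^2x^2,\qquad \ell=\log\frac{T^2}{\bar\mu^2},\qquad
U(x,\ell)=\frac{V_{\rm eff}(\varphi,T)-V_{\rm eff}(0,T)}{T^4}.
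\end{align}
Without resummation, each degree of freedom contributes $f_{B,F}(u_i)-f_{B,F}(0)$ to $U$, where
\begin{align}
f_{B,F}(u)=j_{B,F}(u)\pm\frac{u^2}{64\pi^2}(\log u+\ell-c),\qquad
j_{B,F}(u)=\pm\frac{1}{2\pi^2}\int_0^\infty dk\,k^2\log\left(1\mp e^{-E}\right)
\end{align}
and $E=\sqrt{k^2+u}$.
In terms of $n=1/(e^E\mp1)$ one has $j'=\int dk\,k^2n/(4\pi^2E)$.
Both $j_B$ and $j_F$ are therefore increasing and concave.

We shall use the standard Matsubara form of these functions (see Refs.~\cite{DJ,AE}), which converges for all $u\ge0$.
For $c=3/2$ it reads
\begin{align}
f_B(u)-f_B(0)&=\frac{u}{24}-\frac{u^{3/2}}{12\pi}+\frac{\hat\ell\,u^2}{64\pi^2}-\frac{1}{6\pi}\sum_{\omega=2\pi,4\pi,\dots}\rho(u,\omega),\label{fB}\\
f_F(u)-f_F(0)&=\frac{u}{48}-\frac{(\hat\ell-4\log2)\,u^2}{64\pi^2}+\frac{1}{6\pi}\sum_{\omega=\pi,3\pi,\dots}\rho(u,\omega),\label{fF}
\end{align}
where
\begin{align}
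\rho(u,\omega)=(\omega^2+u)^{3/2}-\omega^3-\frac32\omega u-\frac{3u^2}{8\omega},\qquad
\hat\ell=\ell+2\log4\pi-2\gamma_E=\ell+3.9076 .
\end{align}
For gauge bosons $\hat\ell$ is increased by $3/2-c\ge0$.

Scalars and longitudinal gauge bosons acquire thermal masses $\Pi_i=p_iT^2$ with constant $p_i\ge0$.
We call these modes dressed, and consider three schemes.
\begin{itemize}
\item[(P)] Parwani~\cite{Parwani}, as in Refs.~\cite{FS,HKKM,Benincasa}: $f_B(u)$ is replaced by $f_B(u+p)$.
\item[(AE)] Arnold-Espinosa~\cite{AE}: only the term $u^{3/2}$ in Eq.~(\ref{fB}) is replaced, by $(u+p)^{3/2}$.
\item[(TH)] Only the thermal part is modified. We keep $V_1$ and the thermal terms of the top quark and the transverse $W$ and $Z$. All other modes together add $T^4G(x^2)$, where $G$ is any differentiable, concave, non-decreasing function.
\end{itemize}
The class TH contains the unresummed potential for any spectrum.
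It contains $G={\rm Tr}\,j_B(P+x^2Y)$ for arbitrary positive semidefinite matrices $P$ and $Y$, because the trace of a concave increasing function is concave and increasing.
It also contains dressed thermal tadpoles, $G'=\sum_iy_i^2j_B'(z_i(x))$, with any non-decreasing functions $z_i\ge0$.

In P and AE we assume that the dressed modes split into blocks with mass matrix $T^2(P+u\,ee^{T})$, where $P={\rm diag}(p_a)$ and $e$ is a unit vector.
Functions of the mass are then traced over the block.
This covers unmixed modes, $Z$--$\gamma$ mixing and the SI-2HDM.
For the latter, Ref.~\cite{FS} assigns to all four scalars the value
\begin{align}
p_\Phi=\frac{1}{12}\left(6y_W^2+3y_Z^2+6y_t^2+S_2\right)<1.136 .
\label{pFS}
\end{align}
Ref.~\cite{Benincasa} uses instead four blocks with $e=(-\sin\beta,\cos\beta)$ and
\begin{align}
12p_1&=6y_W^2+3y_Z^2+3\lambda_1+2\lambda_3+\lambda_4,\nonumber\\
12p_2&=6y_W^2+3y_Z^2+3\lambda_2+2\lambda_3+\lambda_4+6y_t^2/\sin^2\beta .
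\label{pmatrix}
\end{align}
The gauge bosons of this model have $p\le2g_2^2<0.86$.

\subsection{The critical temperature}
In all three schemes $U$ is linear in $\ell$ at fixed $x$:
\begin{align}
U(x,\ell)=Q(x)\,[w(x)+\ell],\qquad Q(x)=Bx^4+qx^2 .
\label{linear}
\end{align}
Here $q=0$ in TH and AE.
In P the cross term of $(u+p)^2$ gives $q>0$.

The function $w$ attains its minimum at some $x>0$.
Indeed, it grows like $\log x^2$ at large $x$.
In TH the coefficient of $x^2$ in $U$ is positive, so $w\to+\infty$ as $x\to0$.
The same holds in AE under the hypotheses used below, as we verify there.
In P, $w(0)$ is finite, but the $-u^{3/2}$ terms of the transverse gauge bosons make $w'(0)$ negative.

Let $x_C>0$ be the smallest minimizer of $w$, and define $T_C$ by $\ell_C=-w(x_C)$.
For $T>T_C$ the origin is the only global minimum.
At $T_C$ it is degenerate with $v_C=x_CT_C$, so the transition is of first order.
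For $T<T_C$ and $x<x_C$, the fact that $Q$ increases gives
\begin{align}
U(x,\ell)\ge-(\ell_C-\ell)Q(x)>-(\ell_C-\ell)Q(x_C)=U(x_C,\ell).
\end{align}
Every nonzero global minimum therefore satisfies
\begin{align}
v(T)/T\ge x_C\qquad\text{for all }T\le T_C .
\label{mono}
\end{align}

To locate $x_C$, introduce ${\cal D}F(u)=4[F(u)-F(0)]-2uF'(u)$.
Direct computation gives
\begin{align}
{\cal D}u=2u,\qquad {\cal D}u^2=0,\qquad {\cal D}(u^2\log u)=-2u^2,\qquad
{\cal D}\rho=\left(\sqrt{\omega^2+u}-\omega\right)^3 .
\label{Drules}
\end{align}
Let $F_i(u_i)$ be the contribution of a mode or block to $U$, and set $d_i={\cal D}F_i+\epsilon_iu_i^2/(32\pi^2)$.
Then
\begin{align}
4U-x\,\partial_xU=D(x)-2Bx^4,\qquad D=\sum_id_i .
\label{euler}
\end{align}
In TH the modes described by $G$ contribute ${\cal D}G(x^2)$ to $D$.
Both $U$ and $\partial_xU$ vanish at $(x_C,\ell_C)$, so
\begin{align}
D(x_C)=2Bx_C^4 .
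\label{master}
\end{align}
In TH and AE, $T^3D$ is the entropy density at the origin minus that at $\varphi$.
Equation~(\ref{master}) then says that the latent heat equals the anomaly (\ref{anomaly}).
In P, $D$ also depends on $\ell$ and is evaluated at $\ell_C$.

\subsection{The critical bubble}
Equation~(\ref{linear}) also constrains the energy $E_{\rm cb}$ of the critical bubble while the origin is metastable.
Measure lengths in units of $1/T$, and let $K=\frac12\int(\nabla x)^2$ and $W=\int U$ for a profile $x$ that vanishes at infinity.
By the reduced variational problem of Ref.~\cite{CGM}, $E_{\rm cb}/T$ is the infimum of $2K^{3/2}/\sqrt{-27W}$ over profiles with $W<0$.
Hence
\begin{align}
(T/E_{\rm cb})^2=\Omega(\ell),\qquad \Omega(\ell)\equiv\sup\left(-\frac{27W}{4K^3}\right).
\end{align}
As a supremum of linear functions of $\ell$, $\Omega$ is convex.
Moreover $\Omega(\ell_C)\le0$, since $U\ge0$ at $T_C$.
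It follows that $-\Omega'(\ell)\ge\Omega(\ell)/(\ell_C-\ell)$ for either one-sided derivative, or
\begin{align}
T\frac{d}{dT}\left(\frac{E_{\rm cb}}{T}\right)\ge\frac{E_{\rm cb}/T}{2\log(T_C/T)} .
\label{beta}
\end{align}
Thus $E_{\rm cb}/T$ falls strictly as the Universe cools.
At $T_N$ the left-hand side is the inverse duration of the transition in Hubble units.
With the benchmark values of Ref.~\cite{FS} ($T_C=91.5$ GeV, $T_N=77.8$ GeV, $E_{\rm cb}/T_N=151.7$), it must exceed 460.

\section{Analytic results}\label{sec:results}
Large thermal masses will enter through the quantity
\begin{align}
\delta=\frac{1}{4\pi}\sum_{i\ {\rm dressed}}y_i^2\,\max\left(\sqrt{p_i}-\frac{\pi}{3},\,0\right).
\end{align}
Within a block, the summand is averaged over the $p_a$ with weights $e_a^2$.

\medskip
\noindent{\bf Theorem.} {\it With the inputs (\ref{inputs}), the EWPT is of first order in each of the following cases, and the stated bound holds for all $T\le T_C$.}
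\begin{itemize}
\item[(a)] {\it In TH, with any new bosons and fermions, $v(T)/T>2$. The constant cannot be replaced by $2.01$.}
\item[(b)] {\it In P, with any set of new scalars and all $p\le1.14$, $v(T)/T>2$.}
\item[(c)] {\it In AE, with any set of new scalars, $v(T)/T>1.8$ if $\delta\le0.019$, and $v(T)/T>1.5$ if $\delta\le0.112$. The same holds in P if all $p\le20$.}
\item[(d)] {\it In P, for the SI-2HDM with the thermal masses (\ref{pmatrix}), $m_A=m_{H^\pm}$, $\tan\beta\ge1$ and $\lambda_1\le8.4$, $v(T)/T>1.5$.}
\end{itemize}

By Eq.~(\ref{zeta}), the decoupling condition (\ref{decoupling}) holds in every case.
The restriction on $\lambda_1$ in (d) is implied by the tree-level unitarity bound $3\lambda_1\le8\pi$~\cite{Branco}.
In view of Eqs.~(\ref{mono}) and (\ref{master}), the proof consists in showing that $D>2Bx^4$ up to the stated value of $x$.

\subsection{The SM contribution and case (a)}
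For an undressed mode $d=\sigma_{B,F}(u)\equiv{\cal D}j_{B,F}(u)$.
Differentiating $T^2j'(m^2/T^2)$ with respect to $T$ at fixed $m$ shows that
\begin{align}
\sigma_{B,F}'(u)=2j'-2uj''=\frac{1}{4\pi^2}\int_0^\infty dk\,k^2\,n(1\pm n).
\end{align}
This is positive and decreases with $u$.
Since $\sigma(0)=0$, the ratio $\sigma(u)/u$ decreases too.
The top quark and the transverse weak bosons contribute
\begin{align}
D_{\rm SM}(x)=12\sigma_F(u_t)+4\sigma_B(u_W)+2\sigma_B(u_Z).
\end{align}
Because $D_{\rm SM}/x^2$ decreases, the equation $D_{\rm SM}=2Bx^4$ has a single positive root $x_0$, and $D_{\rm SM}>2Bx^4$ for $0<x<x_0$.

Equations (\ref{fB}), (\ref{fF}) and (\ref{Drules}) give the exact expressions
\begin{align}
\sigma_B(u)&=\frac{u}{12}-\frac{u^{3/2}}{12\pi}+\frac{u^2}{32\pi^2}-R(u),\qquad
R(u)=\frac{1}{6\pi}\sum_{\omega=2\pi,4\pi,\dots}\left(\sqrt{\omega^2+u}-\omega\right)^3,\label{sB}\\
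\sigma_F(u)&=\frac{u}{24}-\frac{u^2}{32\pi^2}+\frac{1}{6\pi}\sum_{\omega=\pi,3\pi,\dots}\left(\sqrt{\omega^2+u}-\omega\right)^3 .\label{sF}
\end{align}
Each summand lies between 0 and $(u/2\omega)^3$.
In particular,
\begin{align}
0\le R(u)\le\nu u^3,\qquad \nu=\frac{\zeta(3)}{384\pi^4}<3.214\times10^{-5}.
\label{nu}
\end{align}
Using Eq.~(\ref{nu}) in $\sigma_B$ and keeping only $\omega=\pi$ in $\sigma_F$, we obtain the lower bounds in Table~\ref{tab:num}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
$x$ & 1.5 & 1.8 & 2\\
\hline
$12\sigma_F(u_t)\ge$ & 0.5090 & 0.7082 & 0.8520\\
$4\sigma_B(u_W)+2\sigma_B(u_Z)\ge$ & 0.1111 & 0.1546 & 0.1866\\
$2Bx^4\le$ & 0.3268 & 0.6775 & 1.0326\\
\hline
$\eta x^6\le$ & 0.0408 & 0.1218 & \\
$M(x)>$ & 0.112 & 0.019 & \\
\hline
\end{tabular}
\caption{Bounds from Eqs.~(\ref{sB})--(\ref{nu}). The quantities $\eta$ and $M$ are defined in Eq.~(\ref{M}).}
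\label{tab:num}
\end{table}

The last column gives $D_{\rm SM}(2)\ge1.0386>1.0326$, so $x_0>2$.
For an upper bound, drop $R$ and replace the terms with $\omega\ge3\pi$ in Eq.~(\ref{sF}) by $(u/2\omega)^3$.
At $x=2.01$ this gives $D_{\rm SM}<1.049$, while $2Bx^4>1.053$.
Hence
\begin{align}
2<x_0<2.01 .
\end{align}

In TH, concavity gives $x^2G'(x^2)\le G(x^2)-G(0)$.
Therefore ${\cal D}G\ge2[G(x^2)-G(0)]\ge0$, so $D\ge D_{\rm SM}$ and $x_C\ge x_0$.
Equality holds for constant $G$, which is the limit of complete screening of the other bosons.
This proves (a).

\subsection{Dressed modes}
In P and AE a dressed mode can have $d<0$, so we need a lower bound on it.

We first reduce a block to unmixed modes.
For each frequency $\omega\ge0$,
\begin{align}
-\frac{1}{12\pi}{\rm Tr}\left[(\omega^2+P+u\,ee^T)^{3/2}-(\omega^2+P)^{3/2}\right]
=\frac{1}{4\pi^2}\int_0^\infty dk\left[k^2\log(1+t)-u\right],\qquad
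t=\sum_a\frac{e_a^2\,u}{k^2+\omega^2+p_a}.
\label{block}
\end{align}
This follows from $\int_0^\infty dk\,[k^2\log(1+m^2/k^2)-m^2]=-\pi m^3/3$ and the determinant formula for a rank-one perturbation.
The operator ${\cal D}$ maps $\log(1+t)$ to $4\log(1+t)-2t/(1+t)$, whose second derivative in $t$ is $-4t/(1+t)^3\le0$.
The remaining terms of Eq.~(\ref{fB}) that involve $P$ are polynomials of degree at most two, for which the block equals the weighted average of unmixed modes.
Jensen's inequality now gives
\begin{align}
d_{\rm block}(u)\ge\sum_ae_a^2\,d(u,p_a).
\label{jensen}
\end{align}

For an unmixed mode put $s=\sqrt p$ and $r=\sqrt{u+p}$.
Equation~(\ref{Drules}) implies ${\cal D}(u+p)^{3/2}=(r-s)^3+3su$, so
\begin{align}
d_{\rm AE}(u,p)=\left(\frac1{12}-\frac{s}{4\pi}\right)u+\frac{u^2}{32\pi^2}-\frac{(r-s)^3}{12\pi}-R(u).
\label{dAE}
\end{align}
In P the nonzero frequencies are shifted as well.
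With $\omega_p=\sqrt{\omega^2+p}$, which lies between $\omega$ and $\omega+p/(2\omega)$,
\begin{align}
{\cal D}\rho(u+p,\omega)=\left(\sqrt{\omega_p^2+u}-\omega_p\right)^3-3\left(\omega+\frac{p}{2\omega}-\omega_p\right)u
\le\left(\sqrt{\omega^2+u}-\omega\right)^3 .
\end{align}
Together with ${\cal D}(u+p)^2=4pu$, this yields
\begin{align}
d_{\rm P}(u,p)\ge d_{\rm AE}(u,p)+\frac{\hat\ell\,pu}{16\pi^2}.
\label{PvsAE}
\end{align}
For $\hat\ell\ge0$, this inequality is in line with the numerical observation that P gives stronger transitions than AE~\cite{Basler,ZLW}.

Now suppose that $\hat\ell\ge\ell_0\ge0$ in P, and take $\ell_0=0$ in AE.
Choose $\bar p\ge\max(p,\pi^2/9)$ such that
\begin{align}
\ell_0\sqrt{u+\bar p}\le2\pi .
\label{cond}
\end{align}
From Eq.~(\ref{dAE}),
\begin{align}
\frac{\partial d_{\rm AE}}{\partial p}=-\frac{u\,(3r-s)}{8\pi r(r+s)}\le-\frac{u}{8\pi r}.
\end{align}
By Eq.~(\ref{cond}), $d_{\rm AE}+\ell_0pu/(16\pi^2)$ is then non-increasing in $p$ up to $\bar p$, and we may evaluate it at $\bar p$.
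With $\bar s=\sqrt{\bar p}$ and $\bar r=\sqrt{u+\bar p}$, the result is
\begin{align}
\frac{d}{u}\ge-a+Z(u)-\frac{R(u)}{u},\qquad
a=\frac{\bar s-\pi/3}{4\pi}-\frac{\ell_0\bar p}{16\pi^2},\qquad
Z(u)=u\left[\frac{1}{32\pi^2}-\frac{\bar r-\bar s}{12\pi(\bar r+\bar s)^2}\right].
\label{fine}
\end{align}
The ratio $(\bar r-\bar s)/(\bar r+\bar s)^2$ reaches its maximum $1/(8\bar s)$ at $u=8\bar p$ and decreases afterwards.
Hence $Z\ge bu\ge0$, and
\begin{align}
d\ge-au+bu^2-\nu u^3,\qquad b=\frac{1}{32\pi^2}\left(1-\frac{\pi}{3\bar s}\right).
\label{coarse}
\end{align}

\subsection{A lower bound on $T_C$ in the Parwani scheme}
To use these estimates in P we must bound $\hat\ell$ at $T_C$.
Suppose that at $x=x_C$ all bosons have $u_i\le\bar u$, and that all thermal masses obey $p\le\bar p$, where $\bar p>1$.
Since $x\,\partial_xU-2U$ vanishes at $(x_C,\ell_C)$,
\begin{align}
0=\sum_i\left(u_iF_i'-F_i\right)=\sum_i\int_0^{u_i}dz\,zF_i''(z).
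\label{second}
\end{align}
The operator $u\partial_u-1$ removes terms linear in $u$ and maps $\log(1+t)$ to $t/(1+t)-\log(1+t)$, which decreases with $t$.
By Eq.~(\ref{block}), each bosonic term of Eq.~(\ref{second}) can therefore only grow when its thermal masses are all raised to $\bar p$.
Using $j_B''\le0$, we find that it is at most $u_i^2(\ell_C+3/2-c_i+{\cal L})/(64\pi^2)$, where
\begin{align}
{\cal L}=\int_0^1d\tau\,2\tau\log(\bar u\tau+\bar p)
=\log(\bar u+\bar p)-\frac{\bar p^2}{\bar u^2}\log\left(1+\frac{\bar u}{\bar p}\right)+\frac{\bar p}{\bar u}-\frac12
\le\log\left(\frac{2\bar u}{3}+\bar p\right).
\label{calL}
\end{align}
The last step is Jensen's inequality.

For the top quark, Eq.~(\ref{fF}) gives $f_F'''<0$, and so $f_F''\le f_F''(0)\le-(\ell_C+1.135)/(32\pi^2)$.
Inserting these bounds in Eq.~(\ref{second}) and dividing by $x_C^4/(64\pi^2)$, we obtain
\begin{align}
0\le64\pi^2B\,\ell_C+\left(S_4+6y_W^4+3y_Z^4\right){\cal L}+4y_W^4+2y_Z^4-1.135\times12y_t^4 .
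\end{align}
The right-hand side is $20.383\,\ell_C+23.274\,{\cal L}-3.198$, and hence
\begin{align}
\hat\ell_C>4.06-1.142\,{\cal L}.
\label{lC}
\end{align}

\subsection{Cases (b), (c) and (d)}
{\it Case (b).}
Suppose that $x_C\le2$.
By Eq.~(\ref{sumrule}) we may take $\bar u=19.25$ and $\bar p=1.14$.
The exact form in Eq.~(\ref{calL}) gives ${\cal L}<2.565$, so $\ell_0=1.1$ is allowed, and Eq.~(\ref{cond}) holds.
In Eq.~(\ref{fine}) we then have $-a>0.00630$.

For $u\le14$, $R/u\le\nu u^2<0.00630$, so $d\ge0$.
For $u\ge14>8\bar p$, both $Z$ and $R/u$ increase, and it is enough to compare endpoints.
We bound $R$ by keeping its first term and replacing the others by $(u/2\omega)^3$.
This gives
\begin{align}
14\le u\le17:&\qquad -a+Z(14)>0.00798,\qquad R(17)/17<0.00740,\nonumber\\
17\le u\le19.25:&\qquad -a+Z(17)>0.00940,\qquad R(19.25)/19.25<0.00925 .
\end{align}
Thus $d\ge0$ for every dressed mode, and for every block by Eq.~(\ref{jensen}).
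It follows that $D(x_C)\ge D_{\rm SM}(x_C)>2Bx_C^4$, which contradicts Eq.~(\ref{master}).

{\it Case (c).}
Apply Eq.~(\ref{coarse}) to each dressed mode with $\ell_0=0$ and $\bar p=\max(p,\pi^2/9)$, and drop $bu^2$.
The sum of $y_i^6$ over the dressed modes, gauge bosons included, is below 111.39.
Multiplied by $\nu=3.2136\ldots\times10^{-5}$, it is below $\eta=3.58\times10^{-3}$.
Therefore
\begin{align}
D-2Bx^4\ge x^2\left[M(x)-\delta\right],\qquad
M(x)=\frac{D_{\rm SM}(x)-2Bx^4-\eta x^6}{x^2}.
\label{M}
\end{align}
The function $M$ decreases, and Table~\ref{tab:num} gives $M(1.8)>0.019$ and $M(1.5)>0.112$.
In AE the coefficient of $x^2$ in $U$ is $\lim_{x\to0}D/(2x^2)\ge[M(0)-\delta]/2>0$, as required for the existence of $x_C$.
This proves the claim for AE.
In P, if $x_C\le2$, Eq.~(\ref{lC}) with $\bar u=19.25$ and $\bar p=20$ has ${\cal L}<3.5$ and gives $\hat\ell_C>0$.
Equation~(\ref{M}) then holds at $T_C$, and the claim follows in the same way.

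{\it Case (d).}
Here $y_H^4+3y_A^4=S_4$, so $y_A^2<2.78$ and $S_2<y_H^2+8.4$.
Equation~(\ref{lambdas}) and $\lambda_1\le8.4$ give $\sin^2\beta\le8.4/(8.4+y_H^2)$, and hence
\begin{align}
S_2\sin^2\beta\le8.4 .
\label{weight}
\end{align}
For $\tan\beta\ge1$ we also have $12p_2\le6y_W^2+3y_Z^2+S_2+12y_t^2$, so $p_2<1.39$.

Suppose that $x_C\le1.5$, and distinguish two ranges of $y_H$.
In each, Eq.~(\ref{lambdas}) bounds $2\lambda_3+\lambda_4$, Eq.~(\ref{pmatrix}) gives $p_1\le\bar p$, and Eqs.~(\ref{calL}) and (\ref{lC}) supply $\ell_0$:
\begin{align}
\begin{array}{c|cccccc}
 & 2\lambda_3+\lambda_4 & \bar p & \bar u & \ell_0 & a & b\\
\hline
y_H^2\le2.78 & <8.34 & 2.89 & 6.26 & 1.80 & <0.0191 & >0.00121\\
y_H^2>2.78 & <1.25 & 2.30 & 10.83 & 1.45 & <0.0163 & >0.00097
\end{array}
\end{align}
Condition (\ref{cond}) holds in both rows.
We use these values in Eq.~(\ref{coarse}) for the components with thermal mass $p_1$, which have weight $\sin^2\beta$ in Eq.~(\ref{jensen}).
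For all other dressed modes we take $\bar p=1.39$, which makes $a$ negative and leaves $d\ge-\nu u^3$.

In both rows $a-2.405\,bx^2$ is positive for $x\le1.5$.
Using $S_4>2.405\,S_2$ and Eq.~(\ref{weight}), we find at $x=x_C$
\begin{align}
\frac{D-2Bx^4}{x^2}\ge M(x)-\sin^2\beta\left(aS_2-bS_4x^2\right)\ge M(x)-8.4\left(a-2.405\,bx^2\right).
\end{align}
The last expression decreases with $x$, because $8.4\times2.405\,b<2B$.
At $x=1.5$ it exceeds $0.112-0.106$ in the first row and $0.112-0.093$ in the second.
It is therefore positive at $x_C$, which contradicts Eq.~(\ref{master}).
This completes the proof.

\subsection{Applications}
Table~\ref{tab:models} lists the consequences for the models studied earlier.
Equation~(\ref{pFS}) gives $p<1.14$ and $\delta<0.015$.
Cases (b) and (c) thus cover the potential of Ref.~\cite{FS} and its AE counterpart for all $m_H$, $m_A$ and $m_{H^\pm}$ compatible with $m_h$, without assuming $m_A=m_{H^\pm}$.
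The $O(N)$ models of Ref.~\cite{HKKM} with vanishing singlet self-coupling have $p=\frac13\sqrt{S_4/N}$.
For $N\ge2$ this gives $p<1.14$ and $\delta<0.010$, and for $N=1$ it gives $\delta<0.085$.
The numerical values of $v_C/T_C$ quoted in the introduction all respect the bounds.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Model & Scheme & $v(T)/T>$ & $E_{\rm sph}/T>$\\
\hline
Any spectrum & TH & 2 & 58\\
SI-2HDM with Eq.~(\ref{pFS}); $O(N)$ with $N\ge2$ & P & 2 & 58\\
SI-2HDM with Eq.~(\ref{pFS}); $O(N)$ with $N\ge2$ & AE & 1.8 & 52\\
SI-2HDM with Eq.~(\ref{pmatrix}), as in (d) & P & 1.5 & 43\\
One singlet & P, AE & 1.5 & 43\\
\hline
\end{tabular}
\caption{Bounds valid at every $T\le T_C$. Condition (\ref{decoupling}) is equivalent to $E_{\rm sph}/T>42.97$.}
\label{tab:models}
\end{table}

Equation~(\ref{master}) also shows where the strength of the transition comes from.
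At the benchmark value $x_C=2.31$ of Ref.~\cite{FS}, $2Bx_C^4=1.84$ and $D_{\rm SM}=1.33$.
The top quark and the transverse weak bosons supply 72\% of the balance.
The main role of the new scalars is to make $B$ positive, and the measured $m_h$ keeps it small.

Finally, case (a) extends to the two situations of section~\ref{sec:higgs}.
If the flat direction has a singlet component, $B$ is divided by $\chi^2$, where $\chi=\kappa_V\times125.1\,{\rm GeV}/m_s$.
For $x\le2\min(1,\chi)$ we have $D_{\rm SM}/x^2\ge D_{\rm SM}(2)/4>2Bx^2$.
Hence, in TH,
\begin{align}
\frac{v(T)}{T}>2\min\left(1,\ \kappa_V\,\frac{125.1~{\rm GeV}}{m_s}\right).
\end{align}
Suppose instead that $V_1$ is replaced in TH by $V_2$ with $C\ge0$.
The thermal part increases with $\varphi$, so a nonzero stationary point has $V_2'<0$, and hence $L<0$ by Eq.~(\ref{twoloop}).
If this point lies no higher than the origin, then $0\ge4U-x\,\partial_xU\ge D_{\rm SM}-2Bx^4$.
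The bound $v(T)/T>2$ therefore survives whenever the two-loop vacuum potential has $\lambda_{hhh}\ge5m_h^2/v$.

\section{Conclusions and discussions}\label{sec:concl}
We have shown that in scale invariant models the masses of the Higgs boson, the top quark and the weak bosons set a lower limit on the strength of the EWPT.
When resummation is confined to the thermal part of the potential, $v(T)/T>2$ holds at every $T\le T_C$ for any new spectrum, and the constant is optimal to 0.5\% in that class.
The same bound holds for the Parwani potential of Ref.~\cite{FS} over its entire parameter space, and for any scalar sector with $\Pi\le1.14\,T^2$.
The sphaleron energy then exceeds $58\,T$, where $43\,T$ is required.
This margin leaves ample room for the logarithms omitted from Eq.~(\ref{decoupling}).
The bound 1.5 meets that condition with little to spare, although it lies above the threshold $1.33$ found on the lattice in the $SU(2)$-Higgs effective theory~\cite{ART}.

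Some restriction on the thermal masses is unavoidable in the AE scheme.
By Eq.~(\ref{dAE}), sufficiently large $p_i$ make the coefficient of $x^2$ negative at all temperatures, and the symmetry is then never restored.
The round number 2 also depends on the inputs (\ref{inputs}).
For other inputs, such as a running top mass, case (a) holds with the corresponding root $x_0$.

Our results concern the resummed one-loop potential in the Landau gauge, restricted to the flat direction.
They do not control two-loop thermal corrections, excursions away from that direction, or partial dressing with the vacuum self-energy in the gap equation~\cite{ZLW}.
The relation between the latent heat and the anomaly holds beyond these approximations, so it offers a starting point for extending the bounds to them.

\end{document}
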